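\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumptions}[theorem]{Assumptions}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
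\newcommand{\bs}{\bm\sigma}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Cov}{\operatorname{Cov}}
\allowdisplaybreaks

\title{Amplitude equations for SPDEs driven by nonlinear multiplicative fractional noise with arbitrary Hurst parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive amplitude equations for parabolic stochastic partial differential equations (SPDEs) near a change of stability which are driven by nonlinear multiplicative fractional noise. All Hurst parameters $H\in(0,1)$ are covered. For $H\le\frac14$ the noise coefficients are required to commute, as they do for noise of the form $g(u)\,\dd W(t,x)$. If $H<\frac12$, noise of strength $\sigma$ displaces the bifurcation by an explicit multiple of $\sigma^2$, which is large compared with the window in which the amplitude is random. Once this displacement is subtracted, the solution is approximated for $H>\frac14$ pathwise by a rough differential equation. For $H\le\frac14$ both the scaling and the nature of the limit change: the amplitude converges in law to a Markov diffusion, whose covariance we compute. The proof combines a normal form in discrete time with an averaging argument for its Taylor coefficients.
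\end{abstract}

\section{Introduction}

The aim of this paper is to identify the dynamics near a bifurcation for SPDEs of the type
\begin{equation}\label{spde:i}
\dd u=\big(Lu+\eps^2Au-\sigma^2\cC u+f(u)\big)\,\dd t+\sigma\sum_k g_k(x,u)\,\dd\beta_k(t)
\end{equation}
on a torus. Here $L$ is a non-positive elliptic operator with kernel $\cN\ne\{0\}$, the nonlinearity $f$ may contain quadratic, cubic and higher order terms, and the $\beta_k$ are independent fractional Brownian motions with Hurst parameter $H\in(0,1)$. The term $\eps^2A$ measures the distance from the bifurcation. The counterterm $\sigma^2\cC$ has to be determined, and so does the relation between $\sigma$ and $\eps$.

For additive fractional noise this problem was solved by Bl\"omker and Neam\c tu \cite{BN}. In that case self-similarity dictates the scaling for every $H$, and the amplitude equation is the projection of the SPDE onto $\cN$. They posed the case of rough nonlinear multiplicative noise as an open problem, noting that it calls for an averaging theory for SPDEs whose slow variable is itself driven by a rough signal. We solve this problem, and the answer turns out to be quite different from the additive one.

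To describe it, consider the Swift--Hohenberg equation on $\R/2\pi\Z$,
\begin{equation}\label{SH}
\dd u=\big[-(1+\partial_x^2)^2u+\mu u-u^3\big]\,\dd t+\sigma g(u)\,\dd W(t,x).
\end{equation}
Let $g$ be smooth with $g(0)=0$ and $g'(0)=1$. Let $W$ be fractional in time with smooth spatial covariance $\sum_{j\in\Z}\alpha_j^2e^{ij(x-y)}$. We set
\begin{equation}\label{shift}
\mu=-\lambda_*\sigma^2+\nu\eps^2,\qquad
\lambda_*=H\Gamma(2H)\sum_{j\ne0,-2}\alpha_j^2\,|j(j+2)|^{2-4H}.
\end{equation}
Theorems \ref{thm:rough} and \ref{thm:diff} show that $u(t,x)\approx\eps a(\eps^2t)e^{ix}+\text{c.c.}$ up to times of order $\eps^{-2}$, with three regimes.
\begin{itemize}
\item[1)] If $H>\frac14$ and $\sigma=\eps^{2H}$, then $a$ solves the rough differential equation
\begin{equation}\label{SH1}
\dd a=(\nu a-3|a|^2a)\,\dd T+\alpha_0\,a\,\dd\tilde\beta_0+\tfrac{\alpha_2}{\sqrt2}\,\bar a\,(\dd\tilde\beta_2-i\,\dd\tilde\beta_2'),
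\end{equation}
driven by three rescaled Fourier modes of $W$. The approximation is pathwise and has a polynomial rate. For $H\le\frac12$ this equation involves a L\'evy area, although \eqref{SH} can be solved without one.
\item[2)] If $H=\frac14$ and $\sigma=\eps^{1/2}(\log\eps^{-2})^{-1/4}$, the approximation holds in law, and only a phase diffusion driven by a Wiener process $w$ remains:
\begin{equation}\label{SH2}
\dd a=(\nu a-3|a|^2a)\,\dd T+\tfrac{\alpha_2^2}{\sqrt8}\,ia\circ\dd w .
\end{equation}
\item[3)] If $H<\frac14$ and $\sigma=\eps^{1/2}$, the limit is again a diffusion. Now all stable modes contribute to its covariance, which is an explicit integral of the resolvent of $L$, see \eqref{Sigma}.
\end{itemize}
For $H<\frac12$ we have $\sigma^2\gg\eps^2$. Thus the first term of $\mu$ in \eqref{shift} is an infinite renormalization on the scale of the amplitude equation. It is nonzero whenever the noise is not constant in space. In the same case the Wiener noise in 3) is nonzero, see Remark \ref{rem:nondeg}.

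For Wiener noise the theory of amplitude equations is well developed. We refer to \cite{BH,BHP,BB2} for additive and to \cite{BF,QLS,QG} for multiplicative forcing. The latter works depend on It\^o calculus. For fractional noise, the results we know of \cite{BN,BB1} concern additive forcing. Center manifolds for rough PDEs of regularity above $\frac13$ were constructed in \cite{KN}, and their finite-dimensional counterparts were expanded in Taylor series in \cite{BR}. These two papers treat a fixed equation and do not take a scaling limit.

Averaging for slow variables driven by fractional noise with $H>\frac12$ was established in \cite{HL1} and carried over to SPDEs in \cite{LS}. In \cite{HL2}, diffusion limits are obtained for $H>\frac13$ when the fast variable is a Markov process which is independent of the noise and receives no feedback. A fractional power of the generator appears there, much as $(-L)^{1-2H}$ does in our counterterm. In \eqref{spde:i}, however, the fast modes depend on the slow ones and are driven by the same noise. Slow-fast Navier--Stokes systems with additive fractional forcing of the fast component and $H>\frac13$ are studied in \cite{LSo,LT}. A divergent mean for $H<\frac12$ is observed in \cite{LT} and is removed by a centering assumption.

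The threshold $\frac14$ is the one at which the L\'evy area of fractional Brownian motion ceases to exist \cite{CQ}. Below it, the rescaled area converges to a Wiener process \cite{U}. Hairer \cite{H} proved that ordinary differential equations driven by weak mollified fractional noise with $H\le\frac14$ converge to diffusions along Lie brackets. This is the mechanism behind 2) and behind a part of 3). In our setting nothing is mollified. The small time-scale comes from the spectral gap of $L$, and in 3) Wiener noise is produced even if all brackets vanish.

Our proof avoids estimates of rough integrals on long time intervals. We expand the time-one map of the SPDE in $\sigma$ and $\eps$, using a flow transformation in the tradition of \cite{Do,Su,FO}. We then remove the stable modes by a stochastic normal form, compare \cite{AI,BR}. What remains is a composition of random polynomial maps of $\cN$. Its coefficients lie in finitely many Wiener chaoses, and we estimate them by the dyadic decomposition that underlies the stochastic sewing lemma \cite{Le}. An argument of Davie \cite{Da} transfers these estimates to the solution.

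We restrict ourselves to periodic boundary conditions and to noise that is smooth in space. We do not optimize the rate in 1), and we obtain no rate in 2) and 3). For purely additive noise, \cite{BN} gives finer error bounds and admits stronger noise when $H\le\frac14$.

The paper is organized as follows. Section \ref{s:fbm} provides decorrelation estimates for the noise. In Section \ref{s:ass} we list the assumptions and explain the scalings formally. Section \ref{s:main} contains the main results and their proofs. Appendix \ref{app:A} treats the time-one map, and Appendix \ref{app:B} computes the mean and covariance of the iterated stochastic convolution.

\section{Fractional Brownian motion}\label{s:fbm}

Let $(\beta_k)$ be a finite or countable family of independent two-sided fractional Brownian motions with $\beta_k(0)=0$ and $\E|\beta_k(t)-\beta_k(s)|^2=|t-s|^{2H}$. We realize them on the canonical space, with measure preserving shifts $\theta_t$. For an interval $I$, let $\cG_I$ be the $\sigma$-field generated by the increments in $I$. We put $\cG_n=\cG_{(-\infty,n]}$ and $\E_n=\E[\,\cdot\,|\cG_n]$, and write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

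For $H<\frac12$ and a compactly supported function $\psi$ of bounded variation, we have the classical formulas
\begin{equation}\label{norm}
\|\psi\|_H^2:=\E\Big(\int\psi\,\dd\beta_k\Big)^2
=c_H\int_\R|\hat\psi(\xi)|^2|\xi|^{1-2H}\dd\xi
=c_H'\iint_{\R^2}\frac{|\psi(s)-\psi(t)|^2}{|s-t|^{2-2H}}\,\dd s\,\dd t,
\end{equation}
where $\hat\psi(\xi)=\int e^{-i\xi t}\psi(t)\dd t$, $c_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$ and $c_H'=H(1-2H)/2$.

\begin{definition}
Let $Y$ be a random variable with values in a Banach space.
\begin{itemize}
\item[1)] $Y$ is a \emph{noise polynomial of order $j$} if it is the limit, in every $L^p$, of polynomials in finitely many increments of the $\beta_k$ whose monomials have degrees $j,j-2,\dots$
\item[2)] $Y$ is \emph{$n$-local} if for every integer $r\ge1$ there is a $\cG_{[-rn,n]}$-measurable $Y_r$ with $\|Y-Y_r\|_p\le C_pe^{-cr}$ for all $p<\infty$. When $n$ varies, the constants $c,C_p>0$ must not depend on $n$.
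\end{itemize}
\end{definition}

Noise polynomials of odd order are centered. By hypercontractivity, all $L^p$-norms are equivalent on noise polynomials of a fixed order with values in a fixed finite-dimensional space \cite[Chapter 5]{J}. We use this without further mention. A bounded multilinear map sends $1$-local noise polynomials to a $1$-local noise polynomial, and the orders add up.

\begin{lemma}[Decorrelation]\label{lem:dec}
Let $H\le\frac12$ and let $Y,Y'\in L^2(\Omega)$ be real-valued and $n$-local. Then, with $C$ independent of $n$:
\begin{itemize}
\item[1)] $\sum_{i\in\Z}|\Cov(Y,Y'\circ\theta_{in})|\le C(1+\|Y\|_2)(1+\|Y'\|_2)$;
\item[2)] $\|\E_0[Y\circ\theta_{in}]-\E Y\|_2\le C(1+\|Y\|_2)(1+i)^{H-1}$ for $i\ge0$;
\item[3)] if $n=1$, $\E Y=0$, and $\xi,\xi'$ lie in the closed span of the $\beta_k(1)$, then
\[
\sum_{i,j\in\Z}\big|\E[Y\,(\xi\circ\theta_i)(\xi'\circ\theta_j)]\big|<\infty .
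\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\rho(I,J)$ be the supremum of the correlations between linear combinations of increments in $I$ and in $J$. Gebelein's inequality \cite[Chapter 10]{J} states that $\|\E[U|\cG_J]-\E U\|_2\le\rho(I,J)\|U\|_2$ for every $\cG_I$-measurable $U$. Suppose that $I$ and $J$ have distance $D>0$. If $H=\frac12$, then $\rho(I,J)=0$. For $H<\frac12$ we claim that
\begin{equation}\label{rho}
\rho(I,J)\le C\,(|I|/D)^{1-H}\min\{1,|J|/D\}^{1-H}.
\end{equation}
By independence it suffices to consider one $\beta_k$. Let $\psi$ and $\tilde\psi$ be step functions supported in $I=[D,D+|I|]$ and $J=[-|J|,0]$. Restricting the double integral in \eqref{norm} to $s>0$ gives $\int\tilde\psi(t)^2|t|^{2H-1}\dd t\le C\|\tilde\psi\|_H^2$. The same argument and the Cauchy--Schwarz inequality give $\|\psi\|_{L^1}\le C|I|^{1-H}\|\psi\|_H$. The covariance of the two Wiener integrals is $-2c_H'\iint\psi(s)\tilde\psi(t)|s-t|^{2H-2}\dd s\,\dd t$. Its modulus is therefore at most
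\[
C\|\psi\|_{L^1}\|\tilde\psi\|_H\Big(\int_0^{|J|}t^{1-2H}(D+t)^{4H-4}\dd t\Big)^{1/2},
\]
which proves \eqref{rho}.

Taking successive differences of $\E[Y|\cG_{[-rn,n]}]$, we write $Y=\sum_{r\ge1}Y^{[r]}$. Here $Y^{[r]}$ is $\cG_{[-rn,n]}$-measurable and $\|Y^{[r]}\|_2\le C(1+\|Y\|_2)e^{-cr}$. From \eqref{rho} and $\rho\le1$ we get
\[
\sum_{i\in\Z}\rho\big([-rn,n],\,in+[-r'n,n]\big)\le Crr',\qquad
\rho\big(in+[-rn,n],(-\infty,0]\big)\le Cr(1+i)^{H-1}.
\]
Summing over $r$ and $r'$ proves 1) and 2).

For 3), let $\hat\xi_i$ and $\hat\xi_j'$ be the conditional expectations of $\xi\circ\theta_i$ and $\xi'\circ\theta_j$ given $\cG_{[-r,1]}$. By Gaussianity, the conditional expectation of the product is $\hat\xi_i\hat\xi_j'$ plus a constant. Since $Y^{[r]}$ is centered, its contribution is at most $C\|Y^{[r]}\|_2\sum_{i,j}\|\hat\xi_i\|_2\|\hat\xi_j'\|_2\le Cr^2e^{-cr}$.
\end{proof}

\section{Notations and assumptions}\label{s:ass}

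\begin{assumptions}[Differential operator $L$]\label{ass:L}
$L$ is a real elliptic differential operator of order $2m_0$ with constant coefficients on $\T^d$. It is self-adjoint and non-positive in $L^2$, and its kernel $\cN$ is nontrivial.
\end{assumptions}

We fix an integer $s_0>\frac d2+2m_0-1$ and work in the Sobolev spaces $X=W^{s_0,2}(\T^d)$ and $X^-=W^{s_0-2m_0+1,2}(\T^d)$, both of which are algebras. The norm of $X$ is $\|\cdot\|$, and $|\cdot|$ denotes a Euclidean norm on any finite-dimensional space. Let $P_c$ be the orthogonal projection onto $\cN$, $P_s=\mathrm{Id}-P_c$ and $\cS=P_sX$. With $\lambda_1>0$ the spectral gap,
\begin{equation}\label{semigroup}
\|e^{tL}P_s\|_{X\to X}\le e^{-\lambda_1t},\qquad\|e^{tL}\|_{X^-\to X}\le C\big(1+t^{-1+1/(2m_0)}\big).
\end{equation}
In order to include additive forcing, we let the coefficients of \eqref{spde:i} depend on $\eps$.

\begin{assumptions}[Drift]\label{ass:f}
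The maps $A,\cC:\R\times X\to X^-$ are linear and bounded. We abbreviate $A(v)=A(1,v)$ and $\cC(v)=\cC(1,v)$. The map $f:X\to X^-$ is smooth, and $f(u)=B(u,u)+F(u,u,u)+\cO(\|u\|^4)$ near $0$ with $B,F$ symmetric and multilinear. For $a\in\cN\setminus\{0\}$ we assume that $P_cB(a,a)=0$ and
\begin{equation}\label{sign}
\langle\cF(a),a\rangle_{L^2}<0,\qquad\text{where}\quad\cF(a)=P_cF(a,a,a)+2P_cB\big(a,(-L)^{-1}B(a,a)\big).
\end{equation}
\end{assumptions}

\begin{assumptions}[Noise]\label{ass:g}
The functions $g_k(\eps,x,y)$ on $[-1,1]\times\T^d\times\R$ satisfy $g_k(0,x,0)=0$ and $\sum_k\|g_k\|_{C_b^r}<\infty$ for every $r$. Moreover, one of the following holds:
\begin{itemize}
\item[(C)] $H\in(0,1)$ and $g_k\,\partial_yg_l=g_l\,\partial_yg_k$ for all $k,l$;
\item[(R)] $H>\frac14$ and there are finitely many $g_k$.
\end{itemize}
\end{assumptions}

Noise of the form $g(u)\,\dd W(t,x)$ satisfies (C). Boundedness of $g$ is no restriction there, since only small values of $u$ will occur. The linearized noise coefficients are
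\[
G_k(v)=p_k+q_kv,\qquad p_k=\partial_\eps g_k(0,\cdot,0),\quad q_k=\partial_yg_k(0,\cdot,0).
\]
Under (C) they satisfy $q_kG_l=q_lG_k$.

Let $\cV$ be the finite-dimensional space of affine vector fields on $\cN$. We identify a vector field $V$ with the operator $\chi\mapsto D\chi\cdot V$, and products of vector fields are compositions of operators. Define
\[
V_0(a)=P_cA(a)+\cF(a),\qquad V_k(a)=P_cG_k(a),\qquad b(t)=\sum_kV_k\beta_k(t),
\]
where the noise is indexed by $k\ge1$. Thus $b$ is a fractional Brownian motion in $\cV$. For $H\le\frac12$ we define $\Lambda\in\cV$ by
\begin{equation}\label{Lambda}
\Lambda(a)=H\Gamma(2H)\sum_kP_c\big[q_k(-L)^{1-2H}P_sG_k(a)\big].
\end{equation}
For $H\le\frac14$ we define a symmetric non-negative tensor $\Sigma\in\cV\otimes\cV$ by
\begin{equation}\label{Sigma}
\Sigma=\begin{cases}
\displaystyle\pi c_H^2\sum_{k,l}\int_\R S_{kl}(\xi)\otimes\overline{S_{kl}(\xi)}\,|\xi|^{2-4H}\dd\xi,&H<\frac14,\\[4mm]
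\displaystyle\frac18\sum_{k<l}[V_k,V_l]\otimes[V_k,V_l],&H=\frac14,
\end{cases}
\end{equation}
where
\[
S_{kl}(\xi)(a)=P_c\big[q_k(i\xi-L)^{-1}G_l(a)+q_l(-i\xi-L)^{-1}G_k(a)\big].
\]
The integral converges by Appendix \ref{app:B}. We fix finitely many $U_i\in\cV$ with $\Sigma=\sum_iU_i\otimes U_i$. Finally, set
\[
\sigma_H=\begin{cases}\eps^{2H},&H>\frac14,\\ \eps^{1/2}(\log\eps^{-2})^{-1/4},&H=\frac14,\\ \eps^{1/2},&H<\frac14,\end{cases}
\qquad\qquad
\ell_n=\begin{cases}1+\log n,&H=\frac14,\\1,&H\ne\frac14.\end{cases}
\]

\begin{assumptions}[Scaling, counterterm and initial data]\label{ass:s}
The noise strength $\sigma=\sigma(\eps)\ge0$ is such that $\hat\sigma=\sigma/\sigma_H$ stays bounded as $\eps\to0$. If $H\le\frac12$, then $P_c\cC(a)=\Lambda(a)$ for all $a\in\cN$. The initial condition is $u_0=\eps v_0$ for a fixed $v_0\in X$.
\end{assumptions}

In all cases $\sigma\le C\eps^{1/2}$. For $H>\frac12$ the operator $\cC$ is arbitrary.

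\paragraph{Formal derivation of the main result.}
Insert $u\approx\eps(a+\sigma\psi)$ with $a\in\cN$ and $\psi\in\cS$. For frozen $a$, the fast part is a fractional Ornstein--Uhlenbeck process,
\[
\dd\psi=L\psi\,\dd t+\sum_kP_sG_k(a)\,\dd\beta_k .
\]
The noise acts on $a$ directly through $\sigma\,\dd b$, and indirectly through $\sigma^2\sum_kP_c[q_k\psi]\,\dd\beta_k$. Let $H\le\frac12$. Over a time $n=\eps^{-2}$ the direct term has size $\sigma n^H$. The indirect term has mean $\sigma^2n\Lambda(a)$ and fluctuations of size $\sigma^2n^{1/2}$.

The direct term is of order one if $\sigma=\eps^{2H}$. The mean is then of order $\eps^{4H-2}$, so it has to be cancelled when $H<\frac12$. The fluctuations are of order $\eps^{4H-1}$, so they take over when $H<\frac14$ and force $\sigma=\eps^{1/2}$. In that regime $\sigma^4$ and $\sigma^2\eps$ are as large as $\eps^2$. We therefore have to expand to fourth order in $\sigma$, counting $\eps$ as $\sigma^2$.

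\section{Statement of the problem and main results}\label{s:main}

Throughout this section Assumptions \ref{ass:L}--\ref{ass:s} hold and $T_0>0$ is fixed. We consider
\begin{equation}\label{spde}
\begin{cases}
\dd u=\big[Lu+\eps^2A(\eps,u)-\sigma^2\cC(\eps,u)+f(u)\big]\dd t+\sigma\sum_kg_k(\eps,\cdot,u)\,\dd\beta_k,\\
u(0)=\eps v_0 .
\end{cases}
\end{equation}

\begin{definition}[Solution]
Replace the $\beta_k$ by their piecewise linear interpolations on $2^{-j}\Z$. We say that the solution of \eqref{spde} exists on $[0,t]$ if the corresponding mild solutions converge in $C([0,t];X)$ as $j\to\infty$. The limit is denoted by $u$, and $v=u/\eps$.
\end{definition}

This is the Stratonovich, or geometric, interpretation of the noise. All integrals against the $\beta_k$ are understood as such limits. Existence on the relevant time-scale is part of our results. The proof has four steps:
\begin{itemize}
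\item attractivity of a random graph over $\cN$, which reduces \eqref{spde} to a recursion in $\cN$;
\item averaging for the Taylor coefficients of this recursion;
\item a bound on the residual over long blocks of time;
\item comparison with the amplitude equation.
\end{itemize}

For a pair $\gamma=(\gamma_1,\gamma_2)$ of non-negative integers we write $\bs^\gamma=\sigma^{\gamma_1}\eps^{\gamma_2}$ and call $|\gamma|=\gamma_1+2\gamma_2$ its \emph{weight}. Sums over $\gamma$ are restricted to $|\gamma|\le4$. In expansions, $\sigma$ and $\eps$ are independent variables, and $\equiv$ means that all coefficients of weight at most $4$ agree. A superscript $(j)$ stands for $\gamma=(j,0)$.

\paragraph{Attractivity.}
The following lemma is proved in Appendix \ref{app:A}.

\begin{lemma}[Time-one map]\label{lem:one}
There are a random variable $\zeta\ge1$ with moments of all orders and random polynomial maps $\Psi^\gamma:X\to C([0,1];X)$ of degree at most $\gamma_2+1$ with the following properties.
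\begin{itemize}
\item[1)] $\Psi^\gamma$ is a $\cG_{[0,1]}$-measurable noise polynomial of order $\gamma_1$. It is the coefficient of $\bs^\gamma$ in the formal expansion of $v$. In particular $\Psi^0(v_0)(t)=e^{tL}v_0$.
\item[2)] For every $R$ there are $c,C>0$ such that, almost surely, if $\|v_0\|\le R$ and $(\sigma+\eps^{1/2})\zeta\le c$, then the solution exists on $[0,1]$ and
\[
\Big\|v-\sum_\gamma\bs^\gamma\Psi^\gamma(v_0)\Big\|_{C([0,1];X)}\le C(\sigma+\eps^{1/2})^5\zeta^5 .
\]
\end{itemize}
If the solution exists on $[0,n]$, the same holds on $[n,n+1]$, with $v(n)$ in place of $v_0$ and the noise shifted by $\theta_n$.
\end{lemma}

We write $\Psi_n=\sum_\gamma\bs^\gamma\,\Psi^\gamma(\cdot)(1)\circ\theta_n$ for the truncated map from time $n$ to time $n+1$.

\begin{lemma}[Normal form]\label{lem:nf}
For $1\le|\gamma|\le4$ there are random polynomial maps $h^\gamma:\cN\to\cS$ and $\Phi^\gamma:\cN\to\cN$ of degree at most $\gamma_2+1$, which are $1$-local noise polynomials of order $\gamma_1$, such that $h_n=\sum_{\gamma\ne0}\bs^\gamma h^\gamma\circ\theta_n$ and $\Phi_n=\id+\sum_{\gamma\ne0}\bs^\gamma\Phi^\gamma\circ\theta_n$ satisfy
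\begin{equation}\label{inv}
\Psi_n\circ(\id+h_n)\equiv(\id+h_{n+1})\circ\Phi_n .
\end{equation}
Moreover $\Phi^{(1)}=b(1)$, $\Phi^{(0,1)}=0$ and $\Phi^{(0,2)}=V_0$.
\end{lemma}

\begin{proof}
We use induction on $|\gamma|$, and show along the way that $h^\gamma\circ\theta_1$ is $1$-local as well. Compare the coefficients of $\bs^\gamma$ in \eqref{inv} for $n=0$. Since $P_ce^Lh^\gamma=0$, the component in $\cN$ defines $\Phi^\gamma$ in terms of the $\Psi^{\gamma'}$ and of coefficients of lower weight. The component in $\cS$ reads
\[
h^\gamma\circ\theta_1=e^Lh^\gamma+Q^\gamma .
\]
Here $Q^\gamma$ is $\cS$-valued and is a sum of multilinear expressions in the $\Psi^{\gamma'}$ and in $h^{\gamma'}$, $h^{\gamma'}\circ\theta_1$, $\Phi^{\gamma'}$ with $|\gamma'|<|\gamma|$. Hence $\Phi^\gamma$ and $Q^\gamma$ are $1$-local noise polynomials of order $\gamma_1$. The bound on the degree is preserved under composition. By \eqref{semigroup}, the series $h^\gamma=\sum_{i\ge0}e^{iL}Q^\gamma\circ\theta_{-1-i}$ converges exponentially fast in every $L^p$. It solves the equation and has the required properties.

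For $a\in\cN$ we have $P_c\Psi^{(1)}(a)(1)=\sum_kP_cG_k(a)\beta_k(1)$, which identifies $\Phi^{(1)}$. For $\sigma=0$ the equation for $v$ is $\partial_tv=Lv+\eps B(v,v)+\eps^2(A(v)+F(v,v,v))+\cO(\eps^3)$. This gives $\Phi^{(0,1)}(a)=P_cB(a,a)=0$ and $h^{(0,1)}(a)=(-L)^{-1}B(a,a)$. The solution starting at $a+\eps h^{(0,1)}(a)$ is constant on $[0,1]$ up to $\cO(\eps^2)$. Projecting the terms of order $\eps^2$ onto $\cN$ therefore gives $\Phi^{(0,2)}=V_0$.
\end{proof}

Let $n_\eps=\lceil(T_0+1)\eps^{-2}\rceil$. For a small $\kappa>0$, let $\Omega_\eps$ be the event that $\zeta$ and the norms of all $\Psi^\gamma,h^\gamma,\Phi^\gamma$, shifted by any $\theta_n$ with $0\le n\le n_\eps$, are at most $\eps^{-\kappa}$. Chebyshev's inequality gives $\P(\Omega_\eps)\to1$.

Put $a_n=P_cv(n)$ and fix $R>|a_0|$. Let $\tau$ be the first $n$ such that $n=n_\eps$, or the solution does not exist on $[0,n]$, or $|a_n|>R$. This is a stopping time for $(\cG_n)$. From now on constants may depend on $R$, $T_0$ and $v_0$.

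\begin{lemma}[Attractivity]\label{lem:attr}
Let $\Res_n=a_{n+1}-\Phi_n(a_n)$. If $\kappa$ and then $\eps$ are small enough, then on $\Omega_\eps$ the solution exists on $[0,\tau]$, and
\[
\sum_{n<\tau}|\Res_n|\le\eps^{1/3},\qquad
\sup_{t\le\tau}\big\|v(t)-a_{\lfloor t\rfloor}-e^{tL}P_sv_0\big\|\le\eps^{1/3}.
\]
\end{lemma}

\begin{proof}
Write $\eps'=\eps^{1/2-C_0\kappa}$ with a sufficiently large absolute constant $C_0$, and choose $\kappa$ with $C_0\kappa<\frac16$. On bounded sets, $h_n$, $\Phi_n-\id$ and $\Psi_n-e^L$ are $\cO(\eps')$ in the Lipschitz norm. The two sides of \eqref{inv} differ by $\cO(\eps'\eps^2)$, and the error in Lemma \ref{lem:one} is of the same order.

Let $y_n=P_sv(n)-h_n(a_n)$. Suppose that $n<\tau$ and $\|y_n\|\le\|v_0\|+1$. Then the solution extends to $[n,n+1]$, and
\[
v(n+1)=(\id+h_{n+1})(\Phi_n(a_n))+e^Ly_n+\cO\big(\eps'(\|y_n\|+\eps^2)\big).
\]
Projecting first onto $\cN$ and then onto $\cS$, we find
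\[
|\Res_n|+\|y_{n+1}-e^Ly_n\|\le C\eps'(\|y_n\|+\eps^2).
\]
By \eqref{semigroup} and induction, $\|y_n\|\le e^{-\lambda_1n/2}\|y_0\|+\eps^2\le\|v_0\|+1$ for all $n\le\tau$. Hence the right hand side above has sum $\cO(\eps')$ over $n<\tau$. This proves the first bound, and also $y_n=e^{nL}P_sv_0+\cO(\eps')$. The second bound follows because $v(n+t)=e^{tL}v(n)+\cO(\eps')$ for $t\in[0,1]$.
\end{proof}

\paragraph{Averaging.}
For $n\le m$, let $\Phi_{n,m}=\sum_\gamma\bs^\gamma\Phi^\gamma_{n,m}$ be the composition $\Phi_{m-1}\circ\dots\circ\Phi_n$ with all terms of weight above $4$ discarded. Taylor's formula defines differential operators $K^\gamma_{n,m}$, acting on polynomials $\chi$ on $\cN$, by
\[
\chi\circ\Phi_{n,m}\equiv K_{n,m}\chi,\qquad K_{n,m}=\sum_\gamma\bs^\gamma K^\gamma_{n,m}.
\]
Their orders and the degrees of their coefficients are bounded, so they lie in a fixed finite-dimensional space. They are noise polynomials of order $\gamma_1$, and $\Phi_{n,m}^\gamma=K_{n,m}^\gamma\id$. Composition turns into Chen's relation
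\begin{equation}\label{chen}
K_{n,m}\equiv K_{n,i}K_{i,m},\qquad n\le i\le m .
\end{equation}
By Lemma \ref{lem:nf},
\[
K^{(1)}_{n,m}=b(m)-b(n),\qquad K^{(0,1)}_{n,m}=0,\qquad K^{(0,2)}_{n,m}=(m-n)V_0 .
\]

We compare $K$ with the analogous object $\bar K$ for the projected noise alone. Let
\[
\bar K^{(j)}_{n,m}=\int_{n<t_1<\dots<t_j<m}\dd\bar b(t_1)\cdots\dd\bar b(t_j).
\]
For $H>\frac14$ we take $\bar b=b$ with its canonical iterated integrals \cite{CQ}. For $H\le\frac14$ we let $\bar b$ be the piecewise linear interpolation of $b$ on $\Z$. We also set $\bar K^{(0,2)}=K^{(0,2)}$, $\bar K^{(j,1)}=0$ and $D^\gamma=K^\gamma-\bar K^\gamma$. Then $\bar K$ satisfies \eqref{chen}, $\bar K_{n,m}$ is $\cG_{[n,m]}$-measurable, and $D^{(1)}=0$.

Let $\Xi$ be one of $K^\gamma$, $\bar K^\gamma$, $D^\gamma$. We call the powers of two \emph{dyadic}. Put $\delta\Xi_1=\Xi_{0,1}$, and $\delta\Xi_m=\Xi_{0,m}-\Xi_{0,m/2}-\Xi_{m/2,m}$ for dyadic $m\ge2$. By \eqref{chen}, the latter is a sum of products of two components of lower weight. For dyadic $n$,
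\begin{equation}\label{dyadic}
\Xi_{0,n}=\sum_{m\le n}\ \sum_{0\le i<n/m}\delta\Xi_m\circ\theta_{im},
\end{equation}
where, here and below, sums over $m$ run over dyadic numbers.

The variable $\delta\Xi_m$ is $m$-local. Indeed, $\delta K^\gamma_m$ is a sum of $\cO(m^4)$ multilinear expressions in the $\Phi^{\gamma'}\circ\theta_i$ with $0\le i<m$. Replacing these by $\cG_{[-rm,m]}$-measurable variables costs $Cm^4e^{-crm}\le C'e^{-cr/2}$. The triangle inequality and Lemma \ref{lem:dec} now give
\begin{align}
\|\Xi_{0,n}\|_2&\le\sum_{m\le n}\frac nm\,\|\delta\Xi_m\|_2,\label{d1}\\
\|\Xi_{0,n}-\E\Xi_{0,n}\|_2&\le C\sum_{m\le n}\Big(\frac nm\Big)^{1/2}(1+\|\delta\Xi_m\|_2)\qquad\text{if }H\le\tfrac12,\label{d2}\\
\|\E_0\Xi_{0,n}-\E\Xi_{0,n}\|_2&\le C\sum_{m\le n}\Big(\frac nm\Big)^{H}(1+\|\delta\Xi_m\|_2)\qquad\text{if }H\le\tfrac12.\label{d3}
\end{align}
In the rest of this paragraph, $\cO(\cdot)$ refers to the norm $\|\cdot\|_2$.

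The counterterm enters only through the next lemma. Let
\begin{equation}\label{Y}
Y_n=\sum_{k,l}\iint_{0<s<t<n}M_{kl}(t-s)\,\dd\beta_l(s)\,\dd\beta_k(t),\qquad M_{kl}(r)(a)=P_c\big[q_ke^{rL}G_l(a)\big].
\end{equation}
This iterated stochastic convolution is a random element of $\cV$.

\begin{lemma}\label{lem:center}
Let $H\le\frac12$. Then $\Phi^{(2)}_{0,n}=Y_n-n\Lambda+\cO(1)$. Furthermore $\E D^{(2)}_{0,n}=0$ and $D^{(2)}_{0,n}=\cO(n^{1/2})$.
\end{lemma}

\begin{proof}
Iterating \eqref{inv} gives $\Phi_{0,n}\equiv P_c\Psi_{n-1}\circ\dots\circ\Psi_0\circ(\id+h_0)$. The terms with $\gamma_2=0$ come from the expansion of
\[
\dd v=(Lv-\sigma^2\cC(v))\,\dd t+\sigma\sum_kG_k(v)\,\dd\beta_k,\qquad v(0)=a+\sigma h^{(1)}(a)+\dots
\]
Therefore
\[
\Phi^{(2)}_{0,n}(a)=Y_n(a)-nP_c\cC(a)+\sum_k\int_0^nP_c\big[q_ke^{tL}h^{(1)}(a)\big]\dd\beta_k(t).
\]
The operator $P_cq_ke^{tL}P_s$ and its time derivative are bounded and decay exponentially, summably in $k$, because $q_k$ and the elements of $\cN$ are smooth. Integration by parts shows that the last term is $\cO(1)$. This proves the first claim.

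By \eqref{chen}, $D^{(2)}_{0,n}=\sum_{i<n}D^{(2)}_{0,1}\circ\theta_i$. The second order parts of $K^{(2)}$ and $\bar K^{(2)}$ agree, so $D^{(2)}$ is a vector field and is determined by its action on $\id$. The symmetries $\beta_k\mapsto-\beta_k$ show that $\E\bar K^{(2)}_{0,n}=\frac12\E\,b(n)^2=\frac12n^{2H}\sum_kV_k^2$. Together with Lemma \ref{lem:mean} this yields $n\,\E D^{(2)}_{0,1}=o(n)$, and hence $\E D^{(2)}_{0,1}=0$. The last claim follows from Lemma \ref{lem:dec}.
\end{proof}

\begin{lemma}[Averaging for $H>\frac14$]\label{lem:av1}
Let $H>\frac14$. There is $\delta_0=\delta_0(H)\in(0,1]$ such that $D^\gamma_{0,n}=\cO(n^{H\gamma_1+\gamma_2/2-\delta_0})$ for all $\gamma$ and all dyadic $n$.
\end{lemma}

\begin{proof}
Let $\vartheta=\frac12$ if $H\le\frac12$ and $\vartheta=1$ otherwise. Then $\vartheta<2H$ and $\vartheta<H+\frac12$. By self-similarity, $\bar K^{(j)}_{0,n}=\cO(n^{jH})$.

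Both $D^{(2)}$ and $K^{(1,1)}$ are additive, and they are centered if $H\le\frac12$. By \eqref{d2} for $H\le\frac12$ and by \eqref{d1} otherwise, they are $\cO(n^\vartheta)$. Next, $\delta D^{(3)}_m$ consists of products of $K^{(1)}$ and $D^{(2)}$, so it is $\cO(m^{H+\vartheta})$. Since $D^{(3)}$ is centered, the same two bounds give $D^{(3)}_{0,n}=\cO(n^{H+\vartheta})$.

It follows that $\delta D^{(4)}_m=\cO(m^{2H+\vartheta})$. As $2H+\vartheta>1$, \eqref{d1} gives $D^{(4)}_{0,n}=\cO(n^{2H+\vartheta})$. Finally $\delta K^{(2,1)}_m=\cO(m^{H+\vartheta})$, so \eqref{d1} gives $K^{(2,1)}_{0,n}=\cO\big((n+n^{H+\vartheta})(1+\log n)\big)$. Since $\max\{1,H+\vartheta\}<2H+\frac12$, each exponent we found is strictly smaller than $H\gamma_1+\gamma_2/2$.
\end{proof}

\begin{lemma}[Averaging for $H\le\frac14$]\label{lem:av2}
Let $H\le\frac14$ and $\mu_\gamma(n)=n^{|\gamma|/4}\ell_n^{\gamma_1/4}$. For $1\le|\gamma|\le4$ and dyadic $n\to\infty$,
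\[
K^\gamma_{0,n}=\cO(\mu_\gamma(n))\qquad\text{and}\qquad\mu_\gamma(n)^{-1}\E_0K^\gamma_{0,n}\to c_\gamma\quad\text{in }L^1(\Omega).
\]
Here $c_\gamma=0$ for $|\gamma|\le3$, and
\[
c_{(0,2)}=V_0,\qquad c_{(2,1)}=U',\qquad c_{(4,0)}=U''+\frac12\sum_iU_i^2,
\]
where $U'$ is a polynomial vector field of degree at most two and $U''\in\cV$. If $H=\frac14$, then $U'=U''=0$.
\end{lemma}

\begin{proof}
Let $Z=\sum_\gamma\bs^\gamma Z^\gamma$ be the formal logarithm of $K_{0,n}$, and let $\bar Z$ be that of $\bar K_{0,n}$. Since $K_{0,n}(\chi\chi')\equiv(K_{0,n}\chi)(K_{0,n}\chi')$, the $Z^\gamma$ are derivations, that is, vector fields. They have degree at most $\gamma_2+1$.

\emph{Step 1: weight at most three.} We have $Z^{(1)}=b(n)=\cO(n^H)$. By Lemma \ref{lem:center}, the field $Z^{(2)}=K^{(2)}_{0,n}-\frac12b(n)^2$ is centered and equals $Y_n-\E Y_n+\cO(n^{2H})$. Note that $n^{2H}=o((n\ell_n)^{1/2})$. Thus Lemma \ref{lem:cov} implies
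\begin{equation}\label{Z2}
(n\ell_n)^{-1}\,\E\big[Z^{(2)}\otimes Z^{(2)}\big]\to\Sigma,\qquad K^{(2)}_{0,n}=\cO\big((n\ell_n)^{1/2}\big).
\end{equation}
Since $\delta K^{(2)}_m=\cO(m^{2H})$ and $\E K^{(2)}_{0,n}=\cO(n^{2H})$, \eqref{d3} gives
\begin{equation}\label{cond2}
\E_0K^{(2)}_{0,n}=\cO(n^{2H}).
\end{equation}
The components of weight three are centered, so \eqref{d2} gives
\[
K^{(1,1)}_{0,n}=\cO(n^{1/2}),\qquad K^{(3)}_{0,n}=\cO\big(n^{H+1/2}\ell_n^{1/2}\big).
\]
This proves the lemma for $|\gamma|\le3$. Since $D^{(2)}_{0,n}=\cO(n^{1/2})$, the bounds on $K^{(2)}$ and $K^{(3)}$ hold for $\bar K^{(2)}$ and $\bar K^{(3)}$ too.

\emph{Step 2: the component $(2,1)$.} Here $\delta K^{(2,1)}_m=\cO(m^{H+1/2})$. By \eqref{d2}, $K^{(2,1)}_{0,n}$ differs from its mean by $\cO(n^{H+1/2})=o(n)$. By \eqref{dyadic},
\begin{equation}\label{U1}
n^{-1}\E K^{(2,1)}_{0,n}\to\sum_mm^{-1}\E\,\delta K^{(2,1)}_m,
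\end{equation}
and the series converges absolutely. Its sum is a vector field of degree at most two, because $K^{(2,1)}_{0,n}-Z^{(2,1)}=\cO(n^{H+1/2})$. For $H<\frac14$ this sum is $U'$. For $H=\frac14$ the extra factor $\ell_n^{1/2}$ in $\mu_\gamma(n)$ gives $U'=0$.

\emph{Step 3: fluctuations of $K^{(4)}$.} Put $r_n=n^{2H+1/2}\ell_n^{1/2}$, so that $r_n=o(n\ell_n)$. For $m\ge2$,
\[
\delta K^{(4)}_m=K^{(1)}_{0,m/2}K^{(3)}_{m/2,m}+K^{(3)}_{0,m/2}K^{(1)}_{m/2,m}+K^{(2)}_{0,m/2}K^{(2)}_{m/2,m}.
\]
The first two products are $\cO(r_m)$ and the third is $\cO(m\ell_m)$. By \eqref{d2}, $K^{(4)}_{0,n}$ differs from its mean by $\cO(n\ell_n)$. Conditioning the third product on $\cG_{m/2}$ and using \eqref{cond2}, we also obtain
\begin{equation}\label{cond4}
\|\E_0\,\delta K^{(4)}_m\|_1\le Cr_m .
\end{equation}
Each level $m$ in \eqref{dyadic} can be estimated either by \eqref{cond4} or by part 2) of Lemma \ref{lem:dec}. Hence
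\[
\frac{\|\E_0K^{(4)}_{0,n}-\E K^{(4)}_{0,n}\|_1}{n\ell_n}\le C\sum_{m\le n}\min\Big\{\frac{r_m}{m\ell_m},\Big(\frac mn\Big)^{1-H}\Big\}.
\]
Indexing the sum by $n/m$, we see by dominated convergence that it tends to zero.

\emph{Step 4: the mean of $K^{(4)}$.} In the expansion of $\exp Z$, every term of order $\sigma^4$ which contains a factor $Z^{(1)}$ is $\cO(r_n)$ by Step 1. The same is true for $\bar Z$. Thus
\begin{equation}\label{K4}
K^{(4)}_{0,n}=Z^{(4)}+\tfrac12\big(Z^{(2)}\big)^2+\cO(r_n),\qquad
\bar K^{(4)}_{0,n}=\bar Z^{(4)}+\tfrac12\big(\bar Z^{(2)}\big)^2+\cO(r_n).
\end{equation}
If $H<\frac14$, then \eqref{dyadic} and \eqref{cond4} show that $n^{-1}\E K^{(4)}_{0,n}$ converges. By \eqref{Z2} and \eqref{K4}, the affine fields $n^{-1}\E Z^{(4)}$ converge to
\begin{equation}\label{U2}
U''=\sum_mm^{-1}\E\,\delta K^{(4)}_m-\frac12\sum_iU_i^2 .
\end{equation}

Now let $H=\frac14$ and $\xi_i=b(i+1)-b(i)$. The part of $\bar K_{0,n}$ with $\gamma_2=0$ is $e^{\sigma\xi_0}\cdots e^{\sigma\xi_{n-1}}$. Replacing $(\xi_0,\dots,\xi_{n-1})$ by $(-\xi_{n-1},\dots,-\xi_0)$ preserves the law and inverts this product. Hence $\E\bar Z^{(4)}=0$. Since $\bar Z^{(2)}=Z^{(2)}+\cO(n^{1/2})$, we conclude from \eqref{Z2} and \eqref{K4} that $(n\ell_n)^{-1}\E\bar K^{(4)}_{0,n}\to\frac12\sum_iU_i^2$.

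It remains to show that $\E D^{(4)}_{0,n}=\cO(n)$. Write $D_i=D_{i,i+1}$. The identity $D_{0,n}\equiv\sum_i\bar K_{0,i}D_iK_{i+1,n}$ gives
\begin{align*}
D^{(4)}_{0,n}=\sum_{i<n}\Big(&D_i^{(4)}+\bar K^{(1)}_{0,i}D^{(3)}_i+D^{(3)}_iK^{(1)}_{i+1,n}\\
&+\bar K^{(2)}_{0,i}D^{(2)}_i+\bar K^{(1)}_{0,i}D^{(2)}_iK^{(1)}_{i+1,n}+D^{(2)}_iK^{(2)}_{i+1,n}\Big).
\end{align*}
Expand $K$ and $\bar K$ into unit steps by \eqref{chen}. Apart from $D^{(4)}_i$, and up to the order of the factors, we obtain terms of the form
\[
D^{(3)}_i\xi_j,\qquad D^{(2)}_iK^{(2)}_{j,j+1},\qquad D^{(2)}_i\bar K^{(2)}_{j,j+1},\qquad D^{(2)}_i\xi_j\xi_{j'} .
\]
The variables $D^{(2)}_i$ and $D^{(3)}_i$ are centered. By parts 1) and 3) of Lemma \ref{lem:dec}, the expectations of these terms are absolutely summable over $j$ and $j'$, uniformly in $i$. This finishes the proof.
\end{proof}

By the definition of $\sigma_H$, Lemmas \ref{lem:av1} and \ref{lem:av2} imply for every $H\in(0,1)$ that
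\begin{equation}\label{apriori}
\|\bs^\gamma K^\gamma_{0,n}\|_p\le C_p(\eps^2n)^{|\gamma|/4}\qquad\text{for all dyadic }n\le\eps^{-2}.
\end{equation}

\paragraph{Residual.}
The map $\Phi_{n,m}$ is only a truncated composition. We now show that it describes the solution on blocks which are short on the slow time-scale. Let $N=N(\eps)$ be dyadic and such that $\Delta=\eps^2N\to0$. Set $I_i=[iN,(i+1)N]$. For $I=[n,m]$ we write $\Phi_I$, $K_I$, and
\[
\Res_I=a_m-\Phi_I(a_n).
\]

\begin{lemma}\label{lem:res}
Let $\eta_\eps=C(\eps^{1/3}+\Delta^{1/8})$ with $C$ large enough. There is a subset of $\Omega_\eps$, with probability tending to one, on which
\[
\sum_{(i+1)N\le\tau}|\Res_{I_i}|\le\eta_\eps\qquad\text{and}\qquad\max_{n\le\tau}|a_n-a_{N\lfloor n/N\rfloor}|\le\eta_\eps .
\]
\end{lemma}

\begin{proof}
We consider the dyadic intervals $I=[im,(i+1)m]\subset[0,n_\eps]$, where $m\le N$ is dyadic. Put $\omega_I=\eps^2m$ and $\alpha=\frac9{40}$. By \eqref{apriori} with $p=80$, the inequality
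\begin{equation}\label{good}
|\bs^\gamma K^\gamma_I|\le\omega_I^{\alpha|\gamma|},\qquad 1\le|\gamma|\le4,
\end{equation}
fails with probability $\cO(\omega_I^2)$. There are $\cO(\omega_I^{-1})$ intervals of each length. Hence \eqref{good} holds for all of them with probability $1-\cO(\Delta)$. We work on the intersection of this event with $\Omega_\eps$.

Let $I=[n,n'']\subset[0,\tau]$ have the halves $I'=[n,n']$ and $I''=[n',n'']$. Then
\[
\Res_I=\Res_{I''}+\big[\Phi_{I''}(a_{n'})-\Phi_{I''}(\Phi_{I'}(a_n))\big]+\big[\Phi_{I''}(\Phi_{I'}(a_n))-\Phi_I(a_n)\big].
\]
We have $|a_n|,|a_{n'}|\le R$. By \eqref{good}, $\Phi_{I''}$ has Lipschitz constant $1+C\omega_I^\alpha$ on bounded sets. The last bracket consists of finitely many terms of weight at least five. Therefore
\[
|\Res_I|\le(1+C\omega_I^\alpha)\big(|\Res_{I'}|+|\Res_{I''}|\big)+C\omega_I^{5\alpha}.
\]
The product of the factors $1+C\omega^\alpha$ over dyadic scales $\omega\le1$ is bounded, and $5\alpha=\frac98>1$. Iterating down to unit intervals, we get
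\[
|\Res_I|\le C\sum_{n\le j<n''}|\Res_j|+C\omega_I^{9/8}.
\]
Summing over the $\cO(\Delta^{-1})$ blocks and using Lemma \ref{lem:attr} proves the first bound. For the second, split $[N\lfloor n/N\rfloor,n]$ into dyadic intervals of distinct lengths. The increment of the sequence $(a_j)$ over such an interval $I$ is at most $|\Res_I|+C\omega_I^\alpha$.
\end{proof}

\paragraph{Approximation.}
For $H>\frac14$, let $\tilde\beta_k(T)=\eps^{2H}\beta_k(\eps^{-2}T)$. The amplitude equation is
\begin{equation}\label{AE1}
\dd a=V_0(a)\,\dd T+\hat\sigma\sum_kV_k(a)\,\dd\tilde\beta_k,\qquad a(0)=P_cv_0 .
\end{equation}
It is a rough differential equation driven by the canonical lift of the finite-dimensional fractional Brownian motion $\sum_kV_k\tilde\beta_k$, whose law does not depend on $\eps$.

\begin{theorem}[Rough amplitude equation]\label{thm:rough}
Let Assumptions \ref{ass:L}--\ref{ass:s} hold with $H>\frac14$, and let $a$ solve \eqref{AE1}. There is $\delta=\delta(H)>0$ such that, with probability tending to one as $\eps\to0$, the solution of \eqref{spde} exists on $[0,T_0\eps^{-2}]$ and
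\[
\sup_{t\in[0,T_0\eps^{-2}]}\big\|u(t)-\eps a(\eps^2t)-e^{tL}P_su_0\big\|\le\eps^{1+\delta}.
\]
\end{theorem}

\begin{proof}
We first bound $a$. The noise part of \eqref{AE1} generates an affine flow $x\mapsto Jx+z$. On time intervals whose length depends only on the H\"older norm of the rough path, we have $|z|\le1$, and $J$ is so close to the identity that $\langle J^{-1}\cF(Jx),x\rangle_{L^2}\le-c|x|^4$ by \eqref{sign}. There $x=J^{-1}(a-z)$ solves $\dot x=J^{-1}V_0(Jx+z)$, so $\frac{\dd}{\dd T}\|x\|_{L^2}^2\le C$. Hence $a$ is global, and $\sup_{[0,T_0+2]}|a|$ is tight uniformly in $\eps$. It is therefore enough to argue, for each fixed $R$, on the event that this supremum is at most $R-1$.

Cut off the vector fields smoothly outside the ball of radius $R+1$, and let $\Theta_{S,T}$ be the resulting flow on $[0,T_0+2]$. We use three standard estimates \cite[Chapters 10--12]{FV}. The maps $\Theta_{S,T}$ are $M$-Lipschitz, the trajectories are $\frac14$-H\"older with constant $M$, and the Euler estimate
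\[
|\Theta_{i\Delta,(i+1)\Delta}(x)-(\bar K_{I_i}\id)(x)|\le M\Delta^{5/4},\qquad|x|\le R,
\]
holds. Here $M$ is bounded in terms of the $H'$-H\"older norm of the rough path, for a fixed $H'\in(\frac14,H)$, and is thus tight uniformly in $\eps$. The last estimate is the Euler expansion of level four, with time as an additional component. Its remainder is of order $\Delta^{5H'}$, and the omitted iterated integrals involving time are of order $\Delta^{1+H'}$.

We telescope along the flow:
\[
a_{iN}-a(i\Delta)=\sum_{j<i}\Big[\Theta_{(j+1)\Delta,i\Delta}\big(a_{(j+1)N}\big)-\Theta_{(j+1)\Delta,i\Delta}\big(\Theta_{j\Delta,(j+1)\Delta}(a_{jN})\big)\Big].
\]
On the event of Lemma \ref{lem:res} we obtain, for $iN\le\tau$,
\[
|a_{iN}-a(i\Delta)|\le CM\Big(\eta_\eps+M\Delta^{1/4}+\sum_{jN\le n_\eps}\sum_\gamma|\bs^\gamma D^\gamma_{I_j}|\Big).
\]
By Lemma \ref{lem:av1}, the double sum has expectation $\cO(\Delta^{-1}N^{-\delta_0})$. Choose $N$ such that $\Delta$ is comparable to $\eps^{\delta_0/2}$. Then $N\ge\eps^{-1}$, and this expectation is $\cO(\eps^{\delta_0/2})$.

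Fix $0<\delta<\delta_0/16$. Markov's inequality, the second bound of Lemma \ref{lem:res} and the H\"older continuity of $a$ show that, outside an event of vanishing probability, $|a_{\lfloor t\rfloor}-a(\eps^2t)|=o(\eps^\delta)$ uniformly in $t\le\tau$. In particular $|a_\tau|\le R$, so $\tau=n_\eps$. Lemma \ref{lem:attr} completes the proof.
\end{proof}

For $H\le\frac14$ the amplitude equation is the Stratonovich equation
\begin{equation}\label{AE2}
\dd a=\big(V_0+\sigma_0^2U'+\sigma_0^4U''\big)(a)\,\dd T+\sigma_0^2\sum_iU_i(a)\circ\dd w_i,\qquad a(0)=P_cv_0,
\end{equation}
where $\sigma_0=\lim\hat\sigma$ and the $w_i$ are independent standard Wiener processes. Recall that $\sum_iU_i\otimes U_i$ is given by \eqref{Sigma}. The fields $U'$ and $U''$ are given by \eqref{U1} and \eqref{U2} if $H<\frac14$, and they vanish if $H=\frac14$. The $U_i$ are affine and the leading part of the drift satisfies \eqref{sign}, so \eqref{AE2} has a unique global solution.

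\begin{theorem}[Diffusive amplitude equation]\label{thm:diff}
Let Assumptions \ref{ass:L}--\ref{ass:s} hold with $H\le\frac14$, and let $\sigma/\sigma_H\to\sigma_0$. With probability tending to one as $\eps\to0$, the solution of \eqref{spde} exists on $[0,T_0\eps^{-2}]$ and satisfies $\|P_su(t)-e^{tL}P_su_0\|\le\eps^{4/3}$ on this interval. Moreover, the process
\[
T\mapsto\eps^{-1}P_cu(\eps^{-2}T)
\]
converges in law in $C([0,T_0];\cN)$ to the solution of \eqref{AE2}.
\end{theorem}

\begin{proof}
The generator of \eqref{AE2} is $\cA=\sum_{|\gamma|=4}\sigma_0^{\gamma_1}c_\gamma$. We let $\Delta\to0$ so slowly that $\Delta\ge1/\log\eps^{-1}$ and that the $L^1$-errors in Lemma \ref{lem:av2} at $n=N$ are $o(\Delta)$. Then $\bs^\gamma\mu_\gamma(N)=(\sigma_0^{\gamma_1}+o(1))\Delta^{|\gamma|/4}$. By stationarity,
\begin{equation}\label{gen}
\big\|\E_{iN}K_{I_i}-\mathrm{Id}-\Delta\cA\big\|_1=o(\Delta)\qquad\text{uniformly in }i .
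\end{equation}

Fix $R$. Let $e_i=\Res_{I_i}$ if $(i+1)N\le\tau$, the solution exists up to time $(i+1)N$, and $\sum_{j\le i}|\Res_{I_j}|\le\eta_\eps$. Otherwise let $e_i=0$. Define
\[
x_0=a_0,\qquad x_{i+1}=\Phi_{I_i}(x_i)+e_i .
\]
Then $x_i$ is $\cG_{iN}$-measurable, and $\sum_i|e_i|\le\eta_\eps$ surely. On the event of Lemma \ref{lem:res} we have $x_i=a_{iN}$ whenever $iN\le\tau$.

We apply the diffusion approximation theorem \cite[Theorem 7.4.1]{EK} in the following form. For $R',T>0$, let $\iota$ be the first $i$ with $|x_i|\ge R'$ or $i\Delta\ge T$. Suppose that for all $R',T$ and all polynomials $\chi$ of degree at most two,
\begin{equation}\label{EK}
\E\sum_{i<\iota}|x_{i+1}-x_i|^6\to0,\qquad
\E\sum_{i<\iota}\big|\E_{iN}\chi(x_{i+1})-\chi(x_i)-\Delta\cA\chi(x_i)\big|\to0 .
\end{equation}
Then $x_{\lfloor\cdot/\Delta\rfloor}$ converges in law to the solution of the well-posed martingale problem for $\cA$.

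By \eqref{apriori}, $\sup_{|x|\le R'}|\Phi_{I_i}(x)-x|$ is $\cO(\Delta^{1/4})$ in every $L^p$. So the first expression in \eqref{EK} is $\cO(\Delta^{1/2}+\eta_\eps^6)$. For the second, we note that
\[
\sum_{i<\iota}|\chi(x_{i+1})-\chi(\Phi_{I_i}(x_i))|\le C\eta_\eps\Big(1+\max_{i<\iota}|\Phi_{I_i}(x_i)|\Big),
\]
and the expectation of the right hand side tends to zero. Furthermore, $\chi\circ\Phi_{I_i}-K_{I_i}\chi$ consists of terms of weight at least five. By \eqref{apriori}, its supremum over $|x|\le R'$ is $\cO(\Delta^{5/4})$ in $L^1$. Together with \eqref{gen}, this proves \eqref{EK}.

Consider the event of Lemma \ref{lem:res}. If $\tau<n_\eps$, then $|a_\tau|>R$, so $|x_i|\ge R-1$ for some $i$ with $i\Delta\le T_0+2$. The upper limit of the probability of this case is at most $\P(\sup_{[0,T_0+2]}|a|\ge R-1)$. If $\tau=n_\eps$, then Lemmas \ref{lem:attr} and \ref{lem:res} give the bound on $P_su$ and
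\[
\sup_{T\le T_0}|P_cv(\eps^{-2}T)-x_{\lfloor T/\Delta\rfloor}|\le C\eta_\eps .
\]
The theorem follows by letting $R\to\infty$.
\end{proof}

The counterterm describes a true displacement of the bifurcation. This can be seen directly in the equation without counterterm, at distance of order $\sigma^2$ from the deterministic threshold.

\begin{corollary}
Let Assumptions \ref{ass:L}--\ref{ass:g} hold with $H<\frac12$, and let $\sigma=\eps$, $\cC=0$ and $u_0=\eps v_0$. Then $\eps^{-1}P_cu(\eps^{-2}\cdot)$ converges in probability, uniformly on $[0,T_0]$, to the solution of the deterministic equation $\dot a=V_0(a)+\Lambda(a)$ with $a(0)=P_cv_0$.
\end{corollary}

\begin{proof}
Let $\cC'(\eps,u)=\eps\Lambda(P_cu/\eps)$, which is linear in $(\eps,u)$. As $\sigma=\eps$, equation \eqref{spde} does not change if $(A,0)$ is replaced by $(A+\cC',\cC')$. Now Theorems \ref{thm:rough} and \ref{thm:diff} apply with $\hat\sigma\to0$.
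\end{proof}

\begin{remark}[Non-degeneracy]\label{rem:nondeg}
Suppose that the noise is purely multiplicative, so that $p_k=0$. Each summand of \eqref{Lambda} is then a non-negative symmetric operator on $\cN$, so the noise destabilizes. The same holds for $S_{kk}(\xi)=2P_cq_k(-L)(\xi^2+L^2)^{-1}q_k$. Either operator vanishes only if $q_k\cN\subset\cN$. In that case multiplication by $q_k$ has a trigonometric polynomial as an eigenfunction, so $q_k$ is constant. Hence, as soon as one $q_k$ is not constant, $\Lambda\ne0$ for $H\le\frac12$ and $\Sigma\ne0$ for $H<\frac14$.
\end{remark}

\begin{remark}[Swift--Hohenberg equation]
For \eqref{SH} we have $\sum_kq_k(x)q_k(y)=\sum_j\alpha_j^2e^{ij(x-y)}$. The eigenvalue of $-L$ on $e^{i(1+j)x}$ is $|j(j+2)|^2$, so $\Lambda=\lambda_*\mathrm{Id}$ with $\lambda_*$ as in \eqref{shift}. In the complex coordinate $a$, the only fields $V_k$ which can be nonzero are $\alpha_0a$, $\alpha_2\bar a/\sqrt2$ and $-i\alpha_2\bar a/\sqrt2$. The first commutes with the other two, whose bracket is $\pm i\alpha_2^2a$. This gives \eqref{SH1} and \eqref{SH2}.
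\end{remark}

\appendix
\section{Taylor expansion of the time-one map}\label{app:A}

We prove Lemma \ref{lem:one}. Fix a large integer $r$. Let $\cZ$ be the Banach space of all $z\in C([0,1];C_b^r([-1,1]\times\T^d\times\R))$ with $z_t(0,x,0)=0$.

\emph{Step 1: the flow of the noise.} Let $\varphi_t(\eps,x,y)$ solve
\[
\dd\varphi=\sigma\sum_kg_k(\eps,x,\varphi)\,\dd\beta_k,\qquad\varphi_0=y,
\]
and put $z=\varphi-y$. We claim that, for a suitable $\zeta$ and $\sigma\zeta\le1$,
\begin{equation}\label{zexp}
\Big\|z-\sum_{j=1}^4\sigma^jz_j\Big\|_\cZ\le C(\sigma\zeta)^5,\qquad\|z_j\|_\cZ\le C\zeta^j,
\end{equation}
where $z_j$ is a $\cG_{[0,1]}$-measurable noise polynomial of order $j$. We also claim that $z$ is the almost sure limit in $\cZ$ of its piecewise linear approximations.

Under (C), let $W_t=\sum_k\beta_k(t)g_k$. Since the vector fields commute, $\varphi_t$ is the time-one flow of the autonomous field $\sigma W_t\partial_y$. It depends continuously on the path $W$ in the uniform norm. Taylor's formula gives \eqref{zexp} with $z_j=(W_t\partial_y)^jy/j!$ and $\zeta=1+\sum_k\|g_k\|_{C^{r+6}_b}\sup_{[0,1]}|\beta_k|$.

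Under (R), fix $p\in(1/H,4)$. The lifts of the dyadic piecewise linear approximations converge in $p$-variation, almost surely and in all moments, to the canonical rough path; see \cite{CQ} and \cite[Chapter 15]{FV}. Let $\zeta$ be one plus its homogeneous $p$-variation norm on $[0,1]$. The flow and its derivatives in $(\eps,x,y)$ depend continuously on the rough path, and they are bounded when $\sigma\zeta\le1$ \cite[Chapter 11]{FV}. The Euler approximation of level four has an error bounded by the fifth power of the norm of the driver \cite[Chapter 10]{FV}. We apply this to the system solved by $\varphi$ and its derivatives up to order $r$. This gives \eqref{zexp}, where $z_j$ is a linear combination of the iterated integrals of level $j$.

\emph{Step 2: the transformed equation.} For piecewise linear noise, substitute $u=\varphi_t(\eps,\cdot,w)$. The chain rule turns \eqref{spde} into $\partial_tw=Lw+Q(z,\sigma^2,\eps,w)$ with $w(0)=u_0$, where
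\[
Q=\frac{Lu-\partial_y\varphi_t(\eps,\cdot,w)\,Lw+\eps^2A(\eps,u)-\sigma^2\cC(\eps,u)+f(u)}{\partial_y\varphi_t(\eps,\cdot,w)},\qquad u=w+z_t(\eps,\cdot,w).
\]
The derivatives of $w$ of order $2m_0$ cancel in $Lu-\partial_y\varphi\,Lw$. What remains is a finite sum of products of one derivative of $z$, evaluated at $w$, with derivatives of $w$ of order at most $2m_0-1$. Since $X^-$ is an algebra, for $r$ large enough $Q$ is a $C^7$ map from a neighborhood of the origin in $\cZ\times\R^2\times C([0,1];X)$ to $C([0,1];X^-)$. Both $Q$ and $D_wQ$ vanish at the origin.

By \eqref{semigroup}, the implicit function theorem applies to
\[
w(t)=e^{tL}u_0+\int_0^te^{(t-s)L}Q(z,\sigma^2,\eps,w)(s)\,\dd s .
\]
We obtain $u=\mathcal U(z,\sigma^2,\eps,u_0)$, where $\mathcal U$ is a deterministic map into $C([0,1];X)$ with bounded derivatives up to order $7$ near the origin. No time derivative of $z$ enters. By Step 1 and the continuity of $\mathcal U$, the same formula therefore gives the solution for the fractional noise. The continuity in $u_0$ allows us to repeat this on consecutive unit intervals.

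\emph{Step 3: expansion.} By the definition of $\cZ$ we have $\mathcal U(z,\sigma^2,0,0)=0$. Thus
\[
v=\eps^{-1}\mathcal U(z,\sigma^2,\eps,\eps v_0)=\int_0^1D_{(\eps,u_0)}\mathcal U(z,\sigma^2,\lambda\eps,\lambda\eps v_0)\,(1,v_0)\,\dd\lambda .
\]
We expand the integrand at the origin to fourth order and insert \eqref{zexp}. The coefficient of $\bs^\gamma$ is a polynomial of degree at most $\gamma_2+1$ in $v_0$. It is a sum of bounded multilinear expressions in $z_{j_1},\dots,z_{j_q}$ with $j_1+\dots+j_q\in\{\gamma_1,\gamma_1-2,\dots\}$, and hence a noise polynomial of order $\gamma_1$. All other terms are $\cO((\sigma+\eps^{1/2})^5\zeta^5)$ for $\|v_0\|\le R$. For piecewise linear noise these coefficients are found by differentiating the equation for $v$ in $\sigma$ and $\eps$, and they converge along with the $z_j$. This proves the lemma.\qed

\section{On the iterated stochastic convolution}\label{app:B}

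We compute the asymptotic mean and covariance of $Y_n$, defined in \eqref{Y}. Decomposing along the eigenspaces of $-L$, we have $M_{kl}(r)=\sum_\lambda e^{-\lambda r}M_{kl}^\lambda$ with $M^0_{kl}=DV_k\cdot V_l$. Since $q_k$ and $G_l(a)$ are smooth, Assumptions \ref{ass:g} give $\sum_{k,l,\lambda}(1+\lambda)^2|M^\lambda_{kl}|<\infty$. This justifies all exchanges of sums and limits below.

\begin{lemma}\label{lem:mean}
For $H\le\frac12$ we have $\E Y_n=\frac12n^{2H}\sum_kDV_k\cdot V_k+n\Lambda+o(n)$.
\end{lemma}

\begin{proof}
The terms with $k\ne l$ are centered by symmetry. Let $O_\lambda(t)=\int_0^te^{-\lambda(t-s)}\dd\beta_k(s)$. Then $\dd\beta_k=\dd O_\lambda+\lambda O_\lambda\,\dd t$, and the chain rule gives
\[
\int_0^nO_\lambda\,\dd\beta_k=\frac12O_\lambda(n)^2+\lambda\int_0^nO_\lambda(t)^2\,\dd t .
\]
For $\lambda=0$ the expectation is $\frac12n^{2H}$. For $\lambda>0$, the variance $\E O_\lambda(t)^2$ is bounded by $C\lambda^{-2H}$. As $t\to\infty$ it converges to
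\[
c_H\int_\R\frac{|\xi|^{1-2H}}{\lambda^2+\xi^2}\,\dd\xi=H\Gamma(2H)\lambda^{-2H}.
\]
Multiplying by $M^\lambda_{kk}$ and summing over $k$ and $\lambda$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:cov}
For $H\le\frac14$ we have $(n\ell_n)^{-1}\Cov(Y_n)\to\Sigma$.
\end{lemma}

\begin{proof}
Define $s_{kl}(r)=M_{kl}(r)$ for $r\ge0$ and $s_{kl}(r)=M_{lk}(-r)$ for $r<0$. Condition (C) gives $M_{kl}(0)=M_{lk}(0)$, so $s_{kl}$ is continuous. Its derivative has bounded variation and decays exponentially. Moreover $s_{kl}(+\infty)-s_{kl}(-\infty)=[V_l,V_k]$, and $\hat s_{kl}(\xi)=S_{kl}(\xi)$ for $\xi\ne0$. In particular $|S_{kl}(\xi)|\le C\min\{|\xi|^{-1},|\xi|^{-2}\}$, so the integral in \eqref{Sigma} converges for $H<\frac14$.

After applying a linear functional on $\cV$, we may assume that the $s_{kl}$ are real-valued. With $F_{kl}(t,s)=s_{kl}(t-s)\mathbf 1_{[0,n]^2}(t,s)$ we have
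\[
Y_n=\frac12\sum_{k,l}\iint F_{kl}(t,s)\,\dd\beta_k(t)\,\dd\beta_l(s).
\]
The mixed derivative of $F_{kl}$ is a finite measure, so this integral is given by integration by parts. Wick's formula yields $\operatorname{Var}Y_n=\frac12\sum_{k,l}\|F_{kl}\|^2_{H\otimes H}$. We fix $k,l$ and write $F=F_{kl}$ and $\mathsf s=s_{kl}$. By \eqref{norm},
\[
\|F\|^2_{H\otimes H}=c_H'^2\int_{\R^4}\frac{|F(t,s)-F(t',s)-F(t,s')+F(t',s')|^2}{|t-t'|^{2-2H}|s-s'|^{2-2H}}\,\dd t\,\dd t'\,\dd s\,\dd s' .
\]

\emph{Boundary terms.} The function $F(t,\cdot)$ is supported in $[0,n]$ and has uniformly bounded variation, so $\|F(t,\cdot)\|_H\le Cn^H$. The region $t'\notin[0,n]$ therefore contributes at most
\[
Cn^{2H}\int_0^n\int_{\R\setminus[0,n]}|t-t'|^{2H-2}\,\dd t'\,\dd t\le Cn^{4H}=o(n\ell_n).
\]
The same holds if one of the other three variables lies outside $[0,n]$.

\emph{Bulk.} Put $r=t-s$, $x=t'-t$, $y=s-s'$ and $\nabla_x\mathsf s=\mathsf s(\cdot+x)-\mathsf s$. The region $[0,n]^4$ contributes $nJ_n$, where
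\[
J_n=c_H'^2\int_{\R^3}\Big(1-\frac\varrho n\Big)_+|\nabla_x\nabla_y\mathsf s(r)|^2\,|xy|^{2H-2}\,\dd r\,\dd x\,\dd y
\]
and $\varrho$ is the diameter of $\{0,r,r+x,-y\}$. Note that $\max\{|x|,|y|\}\le\varrho\le|r|+|x|+|y|$.

Let $H<\frac14$. By \eqref{norm}, $c_H'\int|e^{ix\xi}-1|^2|x|^{2H-2}\dd x=2\pi c_H|\xi|^{1-2H}$. Monotone convergence and Plancherel's theorem give
\[
J_n\to2\pi c_H^2\int_\R|\hat{\mathsf s}(\xi)|^2|\xi|^{2-4H}\,\dd\xi,
\]
which is the first case of \eqref{Sigma}.

Let $H=\frac14$, so that $c_H'=\frac1{16}$. Put $j_0=\mathsf s(+\infty)-\mathsf s(-\infty)$. Up to a constant, $\mathsf s$ is the sum of $\frac{j_0}2\operatorname{sign}$ and an exponentially decaying function. Hence, for $|x|,|y|\ge1$,
\[
\int|\nabla_x\nabla_y\mathsf s|^2\,\dd r=2j_0^2\min\{|x|,|y|\}+\cO(1),\qquad
\int\varrho\,|\nabla_x\nabla_y\mathsf s|^2\,\dd r\le C|xy| .
\]
Since $\mathsf s'\in L^2$, the first of these integrals is also at most $C\min\{|x|,|y|\}^2$ for all $x,y$. So the region $\min\{|x|,|y|\}\le1$ contributes $\cO(1)$ to $J_n$. Altogether,
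\[
J_n=\frac{j_0^2}{128}\iint_{1\le|x|,|y|\le n}\frac{\min\{|x|,|y|\}}{|xy|^{3/2}}\,\dd x\,\dd y+\cO(1)=\frac{j_0^2}8\log n+\cO(1).
\]
Taking half the sum over $k$ and $l$ gives the second case of \eqref{Sigma}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AI} L.~Arnold and P.~Imkeller. Normal forms for stochastic differential equations. \emph{Probab. Theory Related Fields} 110, 1998.
\bibitem{BB1} A.~Blessing and D.~Bl\"omker. Finite-time Lyapunov exponents for SPDEs with fractional noise. \emph{J. Nonlinear Sci.} 35, 2025.
\bibitem{BB2} A.~Blessing and D.~Bl\"omker. Convergence of the laws of finite-time Lyapunov exponents for stochastic partial differential equations in truncated Wasserstein distances. arXiv:2612.07717.
\bibitem{BR} A.~Blessing and D.~Rudik. Taylor-like approximations of center manifolds for rough differential equations. arXiv:2510.00971.
\bibitem{BF} D.~Bl\"omker and H.~Fu. The impact of multiplicative noise in SPDEs close to bifurcation via amplitude equations. \emph{Nonlinearity} 33, 2020.
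\bibitem{BH} D.~Bl\"omker and M.~Hairer. Multiscale expansion of invariant measures for SPDEs. \emph{Comm. Math. Phys.} 251, 2004.
\bibitem{BHP} D.~Bl\"omker, M.~Hairer and G.~A.~Pavliotis. Multiscale analysis for stochastic partial differential equations with quadratic nonlinearities. \emph{Nonlinearity} 20, 2007.
\bibitem{BN} D.~Bl\"omker and A.~Neam\c tu. Amplitude equations for SPDEs driven by fractional additive noise with small Hurst parameter. \emph{Stoch. Dyn.} 22, 2240013, 2022.
\bibitem{CQ} L.~Coutin and Z.~Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} 122, 2002.
\bibitem{Da} A.~M.~Davie. Differential equations driven by rough paths: an approach via discrete approximation. \emph{Appl. Math. Res. Express}, 2007.
\bibitem{Do} H.~Doss. Liens entre \'equations diff\'erentielles stochastiques et ordinaires. \emph{Ann. Inst. H. Poincar\'e B} 13, 1977.
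\bibitem{EK} S.~N.~Ethier and T.~G.~Kurtz. \emph{Markov Processes: Characterization and Convergence}. Wiley, 1986.
\bibitem{FO} P.~Friz and H.~Oberhauser. Rough path stability of (semi-)linear SPDEs. \emph{Probab. Theory Related Fields} 158, 2014.
\bibitem{FV} P.~Friz and N.~Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.
\bibitem{H} M.~Hairer. Renormalisation in the presence of variance blowup. arXiv:2401.10868.
\bibitem{HL1} M.~Hairer and X.-M.~Li. Averaging dynamics driven by fractional Brownian motion. \emph{Ann. Probab.} 48, 2020.
\bibitem{HL2} M.~Hairer and X.-M.~Li. Generating diffusions with fractional Brownian motion. \emph{Comm. Math. Phys.} 396, 2022.
\bibitem{J} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.
\bibitem{KN} C.~Kuehn and A.~Neam\c tu. Center manifolds for rough partial differential equations. \emph{Electron. J. Probab.} 28, 2023.
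\bibitem{Le} K.~L\^e. A stochastic sewing lemma and applications. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{LS} X.-M.~Li and J.~Sieber. Mild stochastic sewing lemma, SPDE in random environment, and fractional averaging. \emph{Stoch. Dyn.} 22, 2022.
\bibitem{LSo} X.-M.~Li and S.~Sobczak. Navier--Stokes with a fractional transport noise as a limit of multi-scale dynamics. arXiv:2601.21762.
\bibitem{LT} E.~Luongo and F.~Triggiano. Averaging dynamics and Wong--Zakai approximations for a fast-slow Navier--Stokes system driven by fractional Brownian motion. arXiv:2602.08680.
\bibitem{QG} S.~Qu and H.~Gao. The high-order approximation of SPDEs with multiplicative noise via amplitude equations. arXiv:2308.15882.
\bibitem{QLS} S.~Qu, W.~Li and S.~Shi. Amplitude equations for SPDEs with quadratic nonlinearities forced by additive and multiplicative noise. arXiv:2112.06229.
\bibitem{Su} H.~J.~Sussmann. On the gap between deterministic and stochastic ordinary differential equations. \emph{Ann. Probab.} 6, 1978.
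\bibitem{U} J.~Unterberger. A central limit theorem for the rescaled L\'evy area of two-dimensional fractional Brownian motion with Hurst index $H<1/4$. Preprint, 2008.
\end{thebibliography}

\end{document}
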